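\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Imm}{Im}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}

\title[Boolean and Monotone Berry--Esseen Bounds]{A Short Proof of the Operator-Valued Boolean and Monotone Berry--Esseen Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Boolean independence, monotone independence, infinitesimal independence, Berry--Esseen bounds, operator-valued Cauchy transform}
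\subjclass[2020]{46L53, 46L54, 60F05}

\begin{document}

\begin{abstract}
Arizmendi, Banna and Tseng used second and fourth moments to bound the distance between the Cauchy transforms of two sums of operator-valued Boolean or monotone independent variables with matching variances. We deduce their bounds, with the same constants, from one resolvent identity, applied once in the Boolean case and once per summand in the monotone case. The integrated monotone bound, which they state for scalars, extends to any algebra of coefficients. We also give a direct proof of their infinitesimal bound, in which the constant $2$ must be replaced by the norm of the infinitesimal expectation.
\end{abstract}

\maketitle

\section{Introduction}

Noncommuting random variables can be independent in several ways \cite{Mu03}, and each way has its own central limit theorem. For Boolean independence the limit is the Bernoulli law \cite{SW}, and for monotone independence it is the arcsine law \cite{Mu01}. Both theorems have operator-valued (OV) versions \cite{BPV}, in which expectations take values in an algebra $\B$, and infinitesimal versions \cite{PT}, in which a second map records a first-order correction.

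This paper concerns the error in these theorems. For identically distributed scalar summands, sharp rates are known in the Boolean case \cite{AS,Sa,MS} and in the monotone case \cite{ASW}. In the OV setting, Jekel \cite{Je} and Jekel and Liu \cite{JL} gave estimates involving operator norms. Arizmendi, Banna and Tseng \cite{ABT} obtained estimates involving only second and fourth moments. Their proof, the only one we know of, is a Lindeberg replacement \cite{Li} modelled on the free case treated by Banna and Mai \cite{BM}. It expands products of up to four resolvents in power series, factorizes the resulting words, sums the series again and continues analytically.

We prove the same estimates without replacement, series or analytic continuation. Instead of comparing two sums with each other, we compare each with an explicit element of $\B$ built from the maps
\begin{equation}\label{eq:Phi}
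\Phi_v(b)=b-E[vb^{-1}v],
\end{equation}
which depend only on variances. Lemma \ref{lem:key} gives an exact formula for the error made when a centered summand $v$ is deleted from a resolvent and its argument $b$ is moved to $\Phi_v(b)$. A Boolean sum can be deleted in one step, and a monotone sum is deleted one term at a time. We use no cumulants, convolution formulas or product spaces.

Several ideas behind this approach come from earlier work. The map $\Phi_v$ is the reciprocal Cauchy transform of an OV Bernoulli law \cite{BPV}. Composing such transforms is the standard analytic approach to monotone sums; see \cite{ASW,Je}. Our Boolean moment computation is the OV form of an observation of Arizmendi and Salazar \cite{AS}: for centered Boolean independent variables, the variance of the square is additive. Estimating a remainder by Cauchy--Schwarz and integrating $L^2$-norms of resolvents along a horizontal line follows \cite{BM,ABT}. In the infinitesimal case we keep the replacement scheme of \cite{ABT}, but a short induction takes the place of their reduction to three separate OV arguments through triangular matrices.

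\subsection{Statement of results}

Throughout, $(\A,E,\B)$ is an OV $C^*$-probability space, and $x=(x_1,\dots,x_N)$ and $y=(y_1,\dots,y_N)$ are families of self-adjoint elements of $\A$. We write
\[
\ux_k=x_1+\dots+x_k,\qquad \uy_k=y_1+\dots+y_k,\qquad G_a(b)=(b-a)^{-1},
\]
and $\bH^+(\B)$ for the set of $b\in\B$ such that $\Imm b\geq\epsilon$ for some $\epsilon>0$. The letter $\varphi$ denotes any state on $\A$ with $\varphi=\varphi\circ E$. The remaining definitions are in Section \ref{sec:prel}.

\begin{assumption}\label{A:1}
For all $j$ and all $b\in\B$, we have $E[x_j]=E[y_j]=0$ and $E[x_jbx_j]=E[y_jby_j]$.
\end{assumption}

The bounds involve the quantities
\begin{gather*}
\alpha_2(x)=\max_j\|E[x_j^2]\|,\qquad \widetilde\alpha_4(x)=\max_j\|E[x_j^4]\|,\\
\alpha_4(x)=\max_j\ \sup_{b\in\B,\ \|b\|=1}\|E[x_jb^*x_j^2bx_j]\|.
\end{gather*}
Assumption \ref{A:1} gives $\alpha_2(x)=\alpha_2(y)$.

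\begin{theorem}[Boolean Case]\label{thm:B}
Suppose that Assumption \ref{A:1} holds and that each of the families $x$ and $y$ is Boolean independent over $\B$. Then, for every $b\in\bH^+(\B)$,
\begin{equation}\label{eq:norm}
\big\|E[G_{\ux_N}(b)]-E[G_{\uy_N}(b)]\big\|\leq N\|(\Imm b)^{-1}\|^4\sqrt{\alpha_2(x)}\Big(\sqrt{\alpha_4(x)}+\sqrt{\alpha_4(y)}\Big),
\end{equation}
and, for every $\epsilon>0$,
\begin{equation}\label{eq:intB}
\int_\R\big|\varphi[G_{\ux_N}(t+i\epsilon)-G_{\uy_N}(t+i\epsilon)]\big|\,dt\leq\frac{\pi N}{\epsilon^3}\sqrt{\alpha_2(x)}\Big(\sqrt{\widetilde\alpha_4(x)}+\sqrt{\widetilde\alpha_4(y)}\Big).
\end{equation}
\end{theorem}

\begin{theorem}[Monotone Case]\label{thm:M}
Suppose that Assumption \ref{A:1} holds, that $x_1\prec\dots\prec x_N$ and that $y_1\prec\dots\prec y_N$ over $\B$. Then \eqref{eq:norm} holds for every $b\in\bH^+(\B)$, and, for every $\epsilon>0$,
\begin{equation}\label{eq:intM}
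\int_\R\big|\varphi[G_{\ux_N}(t+i\epsilon)-G_{\uy_N}(t+i\epsilon)]\big|\,dt\leq\frac{\pi N}{\epsilon^3}\sqrt{\alpha_2(x)}\Big(\sqrt{\alpha_4(x)}+\sqrt{\alpha_4(y)}\Big).
\end{equation}
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{ABT}. (All references to that paper are to its arXiv version of November 2022.) There the integrals involve only imaginary parts, $\varphi$ is a faithful normal state, and \eqref{eq:intM} is stated only for $\B=\C$, in which case $\alpha_4=\widetilde\alpha_4$.

Now let $(\A,E,E',\B)$ be an OV $C^*$-infinitesimal probability space.

\begin{assumption}\label{A:2}
Assumption \ref{A:1} holds both for $E$ and with $E'$ in place of $E$.
\end{assumption}

\begin{theorem}[Infinitesimal Case]\label{thm:I}
Suppose that Assumption \ref{A:2} holds and that the family $(x_1,\dots,x_N,y_1,\dots,y_N)$ is infinitesimally free, Boolean or monotone independent over $\B$. Then, for every $b\in\bH^+(\B)$,
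\begin{equation}\label{eq:inf}
\big\|E'[G_{\ux_N}(b)]-E'[G_{\uy_N}(b)]\big\|\leq\|E'\|\,N\|(\Imm b)^{-1}\|^4\Big(\max_j\|x_j\|^3+\max_j\|y_j\|^3\Big).
\end{equation}
\end{theorem}

The joint independence of the two families, in this order, is the hypothesis used in \cite[Section 3.3]{ABT}. Theorem 1.3 of \cite{ABT} has $2$ in place of $\|E'\|$, because its proof uses the inequality $\|E'\|\leq2$. When that inequality holds, \eqref{eq:inf} implies their bound. It does not follow from the definitions, however, and Example \ref{ex} shows that without it the bound with constant $2$ is false.

\section{Preliminaries}\label{sec:prel}

\subsection{OV Probability Theory}

An OV $C^*$-probability space consists of a unital $C^*$-algebra $\A$, a unital $C^*$-subalgebra $\B$, and a completely positive $\B$-bimodule projection $E:\A\to\B$. For self-adjoint $v\in\A$, let $\A_v$ be the linear span of the monomials $b_0vb_1\cdots vb_n$ with $n\geq1$ and $b_k\in\B$. The $C^*$-algebra $C^*(\B,v)$ is the norm closure of $\B+\A_v$.

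\begin{definition}
Let $x_1,\dots,x_N$ be self-adjoint. A product $a_1\cdots a_n$ is \emph{alternating} if $a_k\in\A_{x_{j_k}}$ and consecutive indices $j_k$ are different. The family is \emph{Boolean independent} over $\B$ if every alternating product satisfies
\begin{equation}\label{eq:defB}
E[a_1\cdots a_n]=E[a_1]\cdots E[a_n].
\end{equation}
It is \emph{monotone independent} over $\B$, written $x_1\prec\dots\prec x_N$, if
\begin{equation}\label{eq:defM}
E[a_1\cdots a_n]=E[a_1\cdots a_{k-1}E[a_k]a_{k+1}\cdots a_n]
\end{equation}
whenever $j_k$ is larger than its neighbors in the sequence $j_1,\dots,j_n$.
\end{definition}

We always have $0\prec v$. Also, $x_1\prec\dots\prec x_N$ implies $\ux_{k-1}\prec x_k$, since every element of $\A_{\ux_{k-1}}$ is a sum of alternating products in $x_1,\dots,x_{k-1}$.

We use the relation $u\prec v$ only through the following rule. If $a\in\B+\A_v$ and $q\in C^*(\B,u)$, then
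\begin{equation}\label{eq:rule}
E[paq]=E[pE[a]q]\qquad\text{for } p\in C^*(\B,u)\ \text{ and for }\ p\in C^*(\B,u,v)\,u.
\end{equation}
By linearity and continuity it suffices to check this when $a\in\A_v$ and $p,q$ are monomials. On each side of $a$ there is then either just an element of $\B$ or an adjacent factor from $\A_u$, so \eqref{eq:rule} follows from \eqref{eq:defM} and the bimodule property.

\subsection{OV Infinitesimal Probability}

An OV $C^*$-infinitesimal probability space carries, in addition, a self-adjoint completely bounded $\B$-bimodule map $E':\A\to\B$ with $E'[1]=0$. In particular, $E'$ is bounded and vanishes on $\B$.

\begin{definition}\label{def:inf}
Write $\mathring a=a-E[a]$. A family is \emph{infinitesimally free, Boolean} or \emph{monotone independent} over $\B$ if its alternating products satisfy the corresponding condition below.
\begin{itemize}
\item Free: $E[\mathring a_1\cdots\mathring a_n]=0$ and
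\[
E'[\mathring a_1\cdots\mathring a_n]=\sum_kE[\mathring a_1\cdots\mathring a_{k-1}E'[a_k]\mathring a_{k+1}\cdots\mathring a_n].
\]
\item Boolean: \eqref{eq:defB} holds and
\[
E'[a_1\cdots a_n]=\sum_kE[a_1]\cdots E[a_{k-1}]E'[a_k]E[a_{k+1}]\cdots E[a_n].
\]
\item Monotone: whenever $j_k$ is larger than its neighbors, \eqref{eq:defM} holds and
\[
E'[a_1\cdots a_n]=E'[a_1\cdots E[a_k]\cdots a_n]+E[a_1\cdots E'[a_k]\cdots a_n].
\]
\end{itemize}
\end{definition}

\subsection{Positivity of conditional expectations}

Put $\|a\|_2=\|E[a^*a]\|^{1/2}$. The Cauchy--Schwarz inequality for $E$ (see \cite[Chapter 1]{La}) and for $\varphi$ gives, for all $p,r,q\in\A$,
\begin{equation}\label{eq:CS}
\|E[p^*rq]\|\leq\|p\|_2\|r\|\|q\|_2,\qquad|\varphi[p^*rq]|\leq\varphi[p^*p]^{1/2}\|r\|\,\varphi[q^*q]^{1/2}.
\end{equation}
If $a=a^*$ and $\Imm b\geq\epsilon>0$, then $G=G_a(b)$ exists. It belongs to $C^*(\B,a)$, because unital $C^*$-subalgebras are closed under inversion. The identity $-\Imm G=G(\Imm b)G^*=G^*(\Imm b)G$ yields
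\begin{equation}\label{eq:res}
\epsilon\,GG^*\leq-\Imm G,\qquad\epsilon\,G^*G\leq-\Imm G,\qquad\|G\|\leq\epsilon^{-1}.
\end{equation}
Taking $a=0$ gives $\|b^{-1}\|\leq\epsilon^{-1}$ and $\Imm(b^{-1})\leq0$. Hence, for self-adjoint $v$, the map \eqref{eq:Phi} satisfies
\begin{equation}\label{eq:Im}
\Imm\Phi_v(b)=\Imm b-E[v\Imm(b^{-1})v]\geq\Imm b.
\end{equation}
The best lower bound for $\Imm b$ is $\epsilon=\|(\Imm b)^{-1}\|^{-1}$, and we make this choice whenever $b\in\bH^+(\B)$ is given.

\section{Proof of the main results}

Theorems \ref{thm:B} and \ref{thm:M} both follow from the next lemma.

\begin{lemma}\label{lem:key}
Let $u\prec v$ be self-adjoint with $E[v]=0$, and let $b\in\B$ satisfy $\Imm b\geq\epsilon>0$. Put
\[
R=G_{u+v}(b),\qquad S=G_u(b),\qquad T=G_u(\Phi_v(b)),\qquad w=vb^{-1}v-E[vb^{-1}v].
\]
Then
\begin{equation}\label{eq:key}
E[R-T]=E[SvRwT].
\end{equation}
Consequently,
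\begin{align}
\|E[R-T]\|&\leq\epsilon^{-1}\|v\|_2\|w\|_2\,\|S\|\|T\|,\label{eq:keyE}\\
|\varphi[R-T]|&\leq\epsilon^{-1}\|v\|_2\|w\|_2\,\varphi[SS^*]^{1/2}\varphi[T^*T]^{1/2}.\label{eq:keyphi}
\end{align}
\end{lemma}

\begin{proof}
Multiplying out,
\[
(b-u-v)(1+b^{-1}v)=(\Phi_v(b)-u)-w-ub^{-1}v.
\]
Multiply by $R$ on the left and by $T$ on the right to get $R-T=RwT+(1+Ru)b^{-1}vT$. Since $R=S+SvR$, this becomes
\[
R-T=SvRwT+SwT+(1+Ru)\,b^{-1}v\,T.
\]
The elements $w$ and $b^{-1}v$ of $\B+\A_v$ are centered, so the last two terms have expectation zero by \eqref{eq:rule}. This proves \eqref{eq:key}.

Rule \eqref{eq:rule} also gives
\begin{align*}
E[Sv^2S^*]&=E\big[SE[v^2]S^*\big]\leq\|v\|_2^2\,E[SS^*],\\
E[T^*w^*wT]&=E\big[T^*E[w^*w]T\big]\leq\|w\|_2^2\,E[T^*T].
\end{align*}
The two estimates now follow from \eqref{eq:CS} with $p^*=Sv$, $r=R$ and $q=wT$, since $\|R\|\leq\epsilon^{-1}$.
\end{proof}

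Fourth moments enter through the variance formula
\begin{equation}\label{eq:var}
E[w^*w]=E[vd^*v^2dv]-E[vdv]^*E[vdv],\qquad d=b^{-1}.
\end{equation}

\subsection{Boolean Case}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We apply Lemma \ref{lem:key} with $u=0$ and $v=\ux_N$, so that $S=b^{-1}=d$ and $T=\Phi_{\ux_N}(b)^{-1}$. By \eqref{eq:defB}, a monomial in the centered variables $x_j$ has expectation zero if some index differs from all its neighbors. Thus $E[vcv]=\sum_jE[x_jcx_j]$ for $c\in\B$. It follows that $\|v\|_2^2\leq N\alpha_2(x)$, and that $T$ is the same for $x$ and for $y$.

For the same reason, $E[x_jd^*x_kx_ldx_m]$ vanishes unless $j=k$ and $l=m$. The remaining terms with $j\neq l$ equal $E[x_jdx_j]^*E[x_ldx_l]$ and cancel in \eqref{eq:var}. Hence
\[
E[w^*w]=\sum_j\Big(E[x_jd^*x_j^2dx_j]-E[x_jdx_j]^*E[x_jdx_j]\Big)\leq\sum_jE[x_jd^*x_j^2dx_j].
\]
So $\|w\|_2^2\leq N\|b^{-1}\|^2\alpha_4(x)$, with $\widetilde\alpha_4(x)$ in place of $\alpha_4(x)$ when $b$ is a scalar. As $\|T\|\leq\epsilon^{-1}$ by \eqref{eq:Im}, estimate \eqref{eq:keyE} gives
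\begin{equation}\label{eq:B}
\big\|E[G_{\ux_N}(b)]-T\big\|\leq N\epsilon^{-2}\|b^{-1}\|^2\sqrt{\alpha_2(x)\alpha_4(x)},
\end{equation}
again with $\widetilde\alpha_4(x)$ when $b$ is a scalar.

Add \eqref{eq:B} to the same bound for $y$. Using $\|b^{-1}\|\leq\epsilon^{-1}$ gives \eqref{eq:norm}. Taking $b=t+i\epsilon$ and using $\int_\R|t+i\epsilon|^{-2}\,dt=\pi/\epsilon$ gives \eqref{eq:intB}.
\end{proof}

\subsection{Monotone Case}

\begin{proof}[Proof of Theorem \ref{thm:M}]
Define $b_N=b$ and $b_{k-1}=\Phi_{x_k}(b_k)$ for $k=N,\dots,1$. These elements are the same for $x$ and for $y$, and $\Imm b_k\geq\epsilon$ by \eqref{eq:Im}. Since $\ux_0=0$,
\begin{equation}\label{eq:tel}
E[G_{\ux_N}(b)]-b_0^{-1}=\sum_{k=1}^ND_k,\qquad D_k=E\big[G_{\ux_k}(b_k)-G_{\ux_{k-1}}(b_{k-1})\big].
\end{equation}
Each $D_k$ is the left side of \eqref{eq:key} for $u=\ux_{k-1}$ and $v=x_k$ at the point $b_k$. Here $\|v\|_2^2\leq\alpha_2(x)$, and $\|w\|_2^2\leq\epsilon^{-2}\alpha_4(x)$ by \eqref{eq:var}. So \eqref{eq:keyE} gives
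\[
\|D_k\|\leq\epsilon^{-4}\sqrt{\alpha_2(x)\alpha_4(x)}.
\]
Summing over $k$ and adding the same bound for $y$ proves \eqref{eq:norm}.

For \eqref{eq:intM}, take $b=z\in\C$ with $\Imm z>0$, so that each $b_j=b_j(z)$ is holomorphic in $z$. Fix $k$ and put $g_j(z)=\varphi[G_{\ux_{k-1}}(b_j(z))]$. On the line $z=t+i\epsilon$, estimates \eqref{eq:keyphi} and \eqref{eq:res} give
\begin{equation}\label{eq:Dk}
|\varphi[D_k]|\leq\epsilon^{-3}\sqrt{\alpha_2(x)\alpha_4(x)}\,\big(-\Imm g_k(z)\big)^{1/2}\big(-\Imm g_{k-1}(z)\big)^{1/2}.
\end{equation}
On the half-plane $\Imm z\geq\epsilon$ we have $\|b_j(z)-z\|\leq\epsilon^{-1}\sum_l\|x_l\|^2$, and therefore $g_j(z)-1/z=O(|z|^{-2})$ uniformly. By Cauchy's theorem on large half-discs, $g_j(z)-1/z$ has integral zero along the line $\Imm z=\epsilon$. Hence
\[
\int_\R-\Imm g_j(t+i\epsilon)\,dt=\int_\R\frac{\epsilon\,dt}{t^2+\epsilon^2}=\pi.
\]
By \eqref{eq:Dk} and the Cauchy--Schwarz inequality, $\int_\R|\varphi[D_k]|\,dt\leq\pi\epsilon^{-3}\sqrt{\alpha_2(x)\alpha_4(x)}$. Summing in \eqref{eq:tel} and adding the same bound for $y$ proves \eqref{eq:intM}.
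\end{proof}

\subsection{Infinitesimal Case}

Fix $j\in\{1,\dots,N\}$. For a polynomial $P$ in noncommuting indeterminates $t_1,\dots,t_N$ with coefficients in $\B$, write
\[
P(a)=P(x_1,\dots,x_{j-1},a,y_{j+1},\dots,y_N),\qquad a\in\{x_j,y_j\}.
\]
Under the hypotheses of Theorem \ref{thm:I}, both of these $N$-tuples are infinitesimally independent in the order shown.

\begin{lemma}\label{lem:inf}
If $P$ has degree at most two in $t_j$, then $E[P(a)]$ and $E'[P(a)]$ do not depend on the choice of $a\in\{x_j,y_j\}$.
\end{lemma}

\begin{proof}
We may assume that $P$ is a monomial, and we use induction on its total degree. If $P$ involves at most one indeterminate, the claim is trivial or is Assumption \ref{A:2}. Otherwise write $P=P_1\cdots P_n$ as an alternating product of nonconstant monomials in one indeterminate each. By the previous case, $e_k=E[P_k(a)]$ and $e_k'=E'[P_k(a)]$ do not depend on $a$.

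Apply Definition \ref{def:inf}, multiplying out the factors $P_k(a)-e_k$ in the free case and choosing a factor of largest index in the monotone case. This expresses $E[P(a)]$ and $E'[P(a)]$ as signed sums of terms $E[Q(a)]$ and $E'[Q(a)]$, where $Q$ is obtained from $P$ by replacing at least one $P_k$ by $e_k$ or $e_k'$. The signs and the monomials $Q$ do not depend on $a$. Each $Q$ has smaller total degree than $P$ and degree at most two in $t_j$, so the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:I}]
Let $s=\ux_{j-1}+y_{j+1}+\dots+y_N$ and $G=G_s(b)$. For $a\in\{x_j,y_j\}$, three applications of the resolvent identity give
\[
G_{s+a}(b)=G+GaG+GaGaG+G_{s+a}(b)(aG)^3.
\]
The element $G$ is a norm limit of polynomials in $s$ with coefficients in $\B$, and $E'$ is bounded. By Lemma \ref{lem:inf}, the values of $E'$ on the first three terms therefore do not depend on $a$. The last term has norm at most $\epsilon^{-4}\|a\|^3$, so
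\[
\big\|E'[G_{s+x_j}(b)]-E'[G_{s+y_j}(b)]\big\|\leq\|E'\|\,\epsilon^{-4}\big(\|x_j\|^3+\|y_j\|^3\big).
\]
As $j$ runs from $1$ to $N$, these differences telescope to $E'[G_{\ux_N}(b)]-E'[G_{\uy_N}(b)]$, which proves \eqref{eq:inf}.
\end{proof}

\begin{example}\label{ex}
No absolute constant can replace $\|E'\|$ in \eqref{eq:inf}. Let $\A$ be the algebra of functions on $\{0,1,2,3\}$, let $\B=\C$, and for $\lambda>0$ put
\[
E[f]=f(0),\qquad E'[f]=\lambda\big(f(3)-3f(2)+3f(1)-f(0)\big).
\]
Take $N=1$, $x_1(m)=m$ and $y_1=0$. The pair $(x_1,y_1)$ is trivially infinitesimally independent in all three senses. Assumption \ref{A:2} holds because $x_1(0)=0$ and $E'$ annihilates polynomials of degree at most two. However,
\[
E'[G_{x_1}(z)]-E'[G_{y_1}(z)]=\frac{6\lambda}{z(z-1)(z-2)(z-3)}
\]
is unbounded as $\lambda\to\infty$, while $\|E'\|$ is the only factor on the right of \eqref{eq:inf} that depends on $\lambda$.
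\end{example}

\begin{thebibliography}{99}

\bibitem{ABT} O. Arizmendi, M. Banna and P.-L. Tseng. Quantitative estimates for operator-valued and infinitesimal Boolean and monotone limit theorems. \emph{Indiana Univ. Math. J.} 74 (2025), 321--383. arXiv:2211.08054.

\bibitem{AS} O. Arizmendi and M. Salazar. A Berry--Esseen type limit theorem for Boolean convolution. \emph{Arch. Math. (Basel)} 111 (2018), 101--111.

\bibitem{ASW} O. Arizmendi, M. Salazar and J.-C. Wang. Berry--Esseen type estimate and return sequence for parabolic iteration in the upper half-plane. arXiv:1811.12545.

\bibitem{BM} M. Banna and T. Mai. Berry--Esseen bounds for the multivariate $\B$-free CLT and operator-valued matrices. arXiv:2105.02044.

\bibitem{BPV} S. T. Belinschi, M. Popa and V. Vinnikov. On the operator-valued analogues of the semicircle, arcsine and Bernoulli laws. \emph{J. Operator Theory} 70 (2013), 239--258.

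\bibitem{Je} D. Jekel. Operator-valued chordal Loewner chains and non-commutative probability. arXiv:1711.02611.

\bibitem{JL} D. Jekel and W. Liu. An operad of non-commutative independences defined by trees. arXiv:1901.09158.

\bibitem{La} E. C. Lance. \emph{Hilbert $C^*$-modules}. London Math. Soc. Lecture Note Ser. 210, Cambridge University Press, 1995.

\bibitem{Li} J. W. Lindeberg. Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \emph{Math. Z.} 15 (1922), 211--225.

\bibitem{MS} M. Maejima and N. Sakuma. The Berry--Esseen estimate in the Boolean central limit theorem. arXiv:2610.39743.

\bibitem{Mu01} N. Muraki. Monotonic independence, monotonic central limit theorem and monotonic law of small numbers. \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 4 (2001), 39--58.

\bibitem{Mu03} N. Muraki. The five independences as natural products. \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 6 (2003), 337--371.

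\bibitem{PT} D. Perales and P.-L. Tseng. On operator-valued infinitesimal Boolean and monotone independence. arXiv:2010.15286.

\bibitem{Sa} M. Salazar. On a Berry--Esseen type limit theorem for Boolean convolution. \emph{Electron. Commun. Probab.} 27 (2022), paper no. 11.

\bibitem{SW} R. Speicher and R. Woroudi. Boolean convolution. \emph{Fields Inst. Commun.} 12 (1997), 267--279.

\end{thebibliography}

\end{document}
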